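# Masking is asymptotically free for every algorithm, and the square-root law for null augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masking gives finite-sample control of the false discovery rate (FDR) with a black-box learner. We show that its cost in power can be made to vanish for *every* algorithm, with no assumption of stability, consistency or low dimension. Our method replaces a small random fraction of the hypotheses by synthetic nulls and runs the algorithm once. In two-groups models it matches a clairvoyant who runs the same algorithm on unmasked data, up to the usual null-proportion factor in the level. The method also applies to model-X variable selection with correlated Gaussian covariates. For $m$ tests with dense signals, adding $k$ nulls is always harmless when $1\ll k\ll\sqrt m$, and can destroy all power when $k\gg\sqrt m$. Finally, we settle two conjectures of Chakraborty, Lee and Katsevich on the optimal $k$ in Gaussian models.

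## 1. Introduction

### Previous results

Null augmentation hides $k$ known nulls among $m$ test points, learns a score on the pool, and calibrates the score against the known nulls. It appears as counting knockoffs [17], BONuS [11] and AdaDetect [13]. It is valid for any symmetric learner, but its power is understood only in special cases.

- For a fixed score, Mary and Roquain [14] determine the order of the number of nulls needed.
- The oracle inequalities in [11, 13] apply when the learned score approximates an oracle score. Iterative refitting is also studied in [11].
- Power formulas for particular statistics under i.i.d. Gaussian designs are given in [16, 17]. Wang and Janson [16] show that knockoffs lose power against the conditional randomization test (CRT).
- Chakraborty, Lee and Katsevich [5] treat two learners in two Gaussian models. There, augmentation with $1\ll k\ll m$ attains the unmasked power. They hypothesize that this holds more widely. Their Conjectures 1 and 2 state that the optimal $k$ has order $\sqrt m$.

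Ahn, Lin and Mei [1] ask whether a procedure with finite-sample FDR control can be nearly optimal in the isotropic Bayesian linear model. Their affirmative answer rests on replica heuristics. One-at-a-time knockoffs [8] avoid doubling the dimension, but control the FDR only asymptotically or after conditional calibration.

### New results

1. We introduce the *knockout filter*. It controls the FDR in finite samples with one run of any algorithm, and needs neither exchangeable nulls nor a larger dimension (Theorem 1).
2. We prove a nonasymptotic power inequality for every algorithm, both for this filter and for BONuS (Theorem 2). With about $S$ non-nulls, a masked fraction $1/S\ll\rho\ll1/\sqrt S$ costs nothing asymptotically. This also answers the question of [1] against all competitors that control the false discovery proportion (FDP) in probability, up to the null-proportion factor in the level.
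3. The sparsity need not be known (Theorem 3), and the square-root threshold is sharp (Theorem 4).
4. For correlated designs, every algorithm attains a CRT-type benchmark (Theorem 5).
5. We find the second-order power of BONuS in the models of [5] (Theorem 6). Both conjectures are false for weak signals. Under an explicit condition they hold, with an exact constant.

## 2. The knockout filter

Let $H_0\subseteq[m]$ be the set of true nulls and fix $q\in(0,1)$. An *algorithm* is any measurable, possibly randomized, map from data to an ordering of the hypotheses. Write $A_t$ for the first $t$ of them. Any selection procedure becomes an algorithm by listing its selections first.

Draw $K\subseteq[m]$ by including each index independently with probability $\rho$. Form the knocked-out data $D^K$ as described below, and run the algorithm on $D^K$ without revealing $K$. Unless stated otherwise, the set of *controls* is $C=K$ and $r=\rho$. Reject $A_{\hat t}\setminus C$, where $\hat t$ is the largest $t$ such that

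$$\frac{1-r}{r}\,\bigl(1+|A_t\cap C|\bigr)\le q\,|A_t\setminus C|. \tag{1}$$

If there is no such $t$, reject nothing.

**Setting I: separate tests.** Here $D=(X_1,\dots,X_m)$, with values in arbitrary spaces. The null $X_j$ have laws $P_{0j}$ and are independent of each other and of the non-nulls. To form $D^K$, replace $X_j$ by a fresh draw from $P_{0j}$ for each $j\in K$.

Optionally, following Storey's idea [15], fix sets $B_j$ with $P_{0j}(B_j)=\lambda$. Then take $C=\{j\in K:X_j\in B_j\}$, using the original $X_j$, and $r=\lambda\rho$. The default is $\lambda=1$, with $B_j$ the whole space.

**Setting II: model-X [4].** Here $D$ consists of $n$ i.i.d. rows $(x,y)$ with $x\sim N(0,\Sigma)$. The matrix $\Omega=\Sigma^{-1}$ is known and scaled to have unit diagonal. The law of $y\mid x$ is arbitrary, and $j$ is null if $y\perp x_j\mid x_{-j}$.

Call $K$ *admissible* if $\Omega_{KK}\preceq2I$. If $K$ is not admissible, reject nothing. Otherwise, in each row, replace $x_K$ by

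$$x_K-(\Omega x)_K+\xi,\qquad \xi\sim N(0,2I-\Omega_{KK})\ \text{independent}.$$

For $K=\{j\}$ this is the CRT resample. In general it is a partial version of the conditional-independence knockoffs of [12]. It exists for most small $K$ even when the full version does not.

**BONuS.** In Setting I with a common null law, BONuS appends $k$ null draws, shuffles, and runs the algorithm on the $m+k$ points. It applies (1) with $C$ the synthetic points and $r=(k+1)/(m+k+1)$.

**Theorem 1.** *In Settings I and II, the knockout filter has $\mathrm{FDR}\le q$ for every algorithm and every $\rho\in(0,1)$.*

*Proof.* Rule (1) is Selective SeqStep+ [2, Theorem 3]. It controls the FDR if, given the ordering and $C\setminus H_0$, the indicators $1\{j\in C\}$, $j\in H_0$, are i.i.d. Bernoulli$(r)$.

In Setting I this holds because, for null $j$, the $j$th entry of $D^K$ has law $P_{0j}$ whether or not $j\in C$.

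In Setting II, let $P$ be the coordinate projection onto $K$ and $x^K$ the modified row. Direct calculation gives

$$\operatorname{Cov}(x^K)=\Sigma,\qquad \operatorname{Cov}(x^K,x)=\Sigma-P. \tag{2}$$

Since $x$ has a positive density, $y$ depends on $x$ only through $x_{H_0^c}$. By (2), the Gaussian law of $(x^K,x_{H_0^c})$ depends only on $K\setminus H_0$. So $D^K$ has the law of $D^{K\setminus H_0}$.

Consider the ideal filter that runs the algorithm on $D^{K\setminus H_0}$ whenever $K\setminus H_0$ is admissible, still with $C=K$. It satisfies the condition above. Subsets of admissible sets are admissible, so the actual filter can be coupled to agree with the ideal one or reject nothing. ∎

## 3. Power for arbitrary algorithms

Run the algorithm on *unmasked* data. Let $t^*(\alpha)$ be the largest $t$ with $|A_t\cap H_0|\le\alpha t$, and let $T^*(\alpha)$ be the number of non-nulls in $A_{t^*(\alpha)}$. No cutoff with FDP at most $\alpha$ finds more, even one chosen knowing $H_0$. Let $T$ be the number of true discoveries of the masked procedure.

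The *two-groups model* is Setting I with an arbitrary latent variable $\Theta$. Given $\Theta$, the hypotheses are independent, $j$ is non-null with probability $\gamma_j(\Theta)<1$, and a non-null $X_j$ has an arbitrary law $P_{1j}(\Theta)$. Put

$$S=\mathbb E\sum_j\frac{\gamma_j}{1-\gamma_j}.$$

Let $\pi>0$ be a constant with $\mathbb P(j\in H_0\mid X_j\in B_j,\Theta)\ge\pi$ for all $j$.

**Theorem 2.** *The following hold for every algorithm, every $\delta\in(0,1)$ and every $x>0$.*

*(a) In the two-groups model, the knockout filter satisfies*

$$\mathbb P(T\ge x)\ \ge\ \mathbb P\bigl(T^*((1-\delta)\pi q)\ge x\bigr)-2e^{-\delta^2qrx/2}-\rho\sqrt{S/2}. \tag{3}$$

*(b) Suppose also that $\gamma_j\equiv\gamma$ and that $P_{0j},P_{1j}$ do not depend on $j$. Then BONuS satisfies (3) with last term $k\sqrt{\gamma/((1-\gamma)m)}$. Here the unmasked run uses $m+k$ genuine observations, and $\pi$ is their realized null fraction.*

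*(c) In Setting II, let $\Sigma=I$ and $y=x^\top\beta+N(0,1)$, with i.i.d. coefficients and $\mathbb P(\beta_j\ne0)=\gamma$. Then the knockout filter satisfies (3) with $\pi=1-\gamma$, $S=m\gamma/(1-\gamma)$, and an additional error $\rho\sqrt n\,\mathbb E\|\beta\|^2$.*

*Proof.* Let $N$ be hypergeometric or a sum of independent Bernoulli variables, with $\mathbb EN\le(1-\delta)y$. Then $\mathbb E(1+\delta)^N\le e^{\delta\mathbb EN}$; for the hypergeometric case see [9, Theorem 4]. Since $\log(1+\delta)\ge\delta-\delta^2/2$, Markov's inequality gives

$$\mathbb P(a+N>y)\le(1+\delta)^ae^{-\delta^2y/2}\qquad(a\ge0). \tag{4}$$

Note also that $1+|A_t\cap C|\le qrt$ implies (1).

(a) Define thinned labels $b'_j=1\{j\notin H_0,\ j\notin K\}$. The triple $(\Theta,b',D^K)$ follows the *unmasked* model with $\gamma_j$ replaced by $(1-\rho)\gamma_j$. Bounding Kullback–Leibler divergence by chi-square divergence,

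$$\mathrm{KL}\bigl(\mathrm{Ber}((1-\rho)\gamma_j)\,\|\,\mathrm{Ber}(\gamma_j)\bigr)\le\rho^2\gamma_j/(1-\gamma_j).$$

By Pinsker's inequality, the two labelled models are within $\rho\sqrt{S/2}$ in total variation. At this cost we may compute $t^*$ and $T^*$ from the masked ordering and the labels $b'$.

Condition on $\Theta$, $b'$, $D^K$ and the ordering. Given $(\Theta,b')$, the data $D^K$ are independent of $C$, so the events $\{j\in C\}$ remain independent. Their probabilities are zero if $b'_j=1$, and otherwise equal

$$\frac{\rho\,\mathbb P(X_j\in B_j\mid\Theta)}{1-\gamma_j+\rho\gamma_j}\le\frac{\rho\lambda}{\pi}.$$

Hence $|A_{t^*}\cap C|$ has mean at most $(1-\delta)qrt^*$. If $T^*\ge x$, then $t^*\ge x$, and (4) shows that (1) holds at $t^*$ except with probability $2e^{-\delta^2qrx/2}$. In that case every $j\in A_{t^*}$ with $b'_j=1$ is rejected, so $T\ge T^*$.

(b) Given the number of non-nulls, the labelled pool has the same law as $m+k$ genuine observations. That number is $\mathrm{Bin}(m,\gamma)$ instead of $\mathrm{Bin}(m+k,\gamma)$. By unimodality,

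$$\mathrm{TV}\bigl(\mathrm{Bin}(l,\gamma),\mathrm{Bin}(l+1,\gamma)\bigr)=\gamma\max_i\mathbb P(\mathrm{Bin}(l,\gamma)=i)\le\frac{\gamma}{\sqrt{l\gamma(1-\gamma)}}.$$

Summing over $l$ gives the stated error. Given the labelled pool, $C$ is a uniform $k$-subset of its nulls. So $|A_{t^*}\cap C|$ is hypergeometric with mean at most $(1-\delta)qt^*k/(m+k)\le(1-\delta)qrt^*$. Conclude as in (a).

(c) Write $\beta_K$ for $\beta$ with its entries outside $K$ set to zero. Given $(\beta,K)$, the data $D^K$ follow the linear model with coefficients $\beta-\beta_K$ and noise variance $1+\|\beta_K\|^2$. Resetting the variance to $1$ costs at most $n\|\beta_K\|^4/4$ in KL divergence, hence at most $\sqrt n\|\beta_K\|^2$ in total variation. The mean of this cost is the additional error. After the reset, the proof of (a) applies unchanged. ∎

**Consequences.** Suppose $S\to\infty$, $\lambda$ is fixed and $1/S\ll\rho\ll1/\sqrt S$. Then the errors in (3) vanish uniformly over $x\ge\eta S$, for each $\eta>0$, even if $\delta\to0$ slowly.

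Now take any procedure whose FDP is at most $(1-\delta)\pi q$ with probability tending to one *under the true model alone*. It may be a Bayes rule, a sample-splitting or knockoff method, or an unprotected double-dipping method. The filter wrapped around it is valid in finite samples and asymptotically finds as many non-nulls. In (c), the same holds for fixed $\gamma$, $n\asymp m$ and $\mathbb E\|\beta\|^2=O(1)$, which is the regime of [1].

**The factor $\pi$.** One can take $\pi\to1$ when the $\gamma_j$ tend uniformly to zero. In general the factor is forced by non-identifiability [7]. Consider an i.i.d. model with fixed $P_1$, and let $\pi^*$ be the essential supremum of $\mathbb P(j\in H_0\mid X_j)$. The same mixture can be written with null proportion $(1-\gamma)/\pi^*$. This multiplies every posterior null probability, and hence the FDR, by $1/\pi^*$. So any procedure valid for all alternatives has FDR at most $\pi^*q$ in the original model. Suitable sets $B_j$ make $\pi$ arbitrarily close to $\pi^*$.

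### Unknown sparsity

Fix $\epsilon\in(0,1)$. Run the algorithm once for each $\rho=2^{-i}$, $1\le i\le\lceil\log_2m\rceil$. In run $i$, call $A_t\setminus C$ *certified* if

$$(1+1/i)\bigl(|A_t\cap C|+i\log(2^i/\epsilon)\bigr)\le qr\,|A_t\setminus C|.$$

Let $\hat R$ be the largest certified set, or empty if there is none.

**Theorem 3.** *In Setting I, $\mathbb P(\mathrm{FDP}(\hat R)>q)\le\epsilon$. In the two-groups model, fix $q,\lambda,\epsilon,\delta,\eta$ and let $S\to\infty$. Uniformly over algorithms and $x\ge\eta S$,*

$$\mathbb P\bigl(|\hat R|\ge(1-\delta)x\bigr)\ge\mathbb P\bigl(t^*((1-\delta)\pi q)\ge x\bigr)-o(1).$$

*Proof.* The first claim uses the martingale method of [10]. In run $i$, let $V_t$ and $N_t$ count the nulls in $A_t\setminus C$ and $A_t\cap C$. Given the ordering,

$$\exp\{r(1-e^{-1/i})V_t-N_t/i\}$$

is a supermartingale. Apply Ville's inequality and use $1-e^{-1/i}\ge1/(i+1)$. With probability at least $1-\epsilon2^{-i}$,

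$$rV_t\le(1+1/i)\bigl(N_t+i\log(2^i/\epsilon)\bigr)\quad\text{for all }t.$$

A union bound over $i$ proves the claim.

For the second claim we may assume $\eta S\le m$, so some run has $2^i\asymp S^{2/3}$. Repeat the proof of Theorem 2(a) for that run. Apply (4) with $\delta/2$ in place of $\delta$, with $a=i\log(2^i/\epsilon)=O(\log^2S)$, and with $y=(1-\delta/2)qrt^*\gtrsim S^{1/3}$. On $\{t^*\ge x\}$, except with probability $o(1)$, the set $A_{t^*}\setminus C$ is certified and has size at least $(1-r)t^*$. ∎

### The square-root threshold is sharp

For fixed $\gamma$, the errors in Theorem 2(b) vanish when $1\ll k\ll\sqrt m$. The next theorem covers larger $k$, including the default $k=m$ of [13].

**Theorem 4.** *Fix $\gamma,q\in(0,1)$ and let $\sqrt m\ll k\le m$. There are models as in Theorem 2(b) with both of the following properties.*

1. *With probability tending to one, an unmasked procedure finds every non-null and has FDP at most $(1-\gamma)q/2$.*
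2. *For every sequence of algorithms, BONuS with $k$ nulls makes $o_P(m)$ discoveries. So does the default knockout filter with $\rho=k/(2m)$.*

*Proof.* Put $a=\gamma q/4$, $p=\gamma+(1-\gamma)a$ and

$$f(u)=\mathrm{KL}\bigl(\mathrm{Ber}(a+u(p-a))\,\|\,\mathrm{Ber}(a)\bigr).$$

Choose $\sqrt m\ll w\ll k$ and let $M=\lfloor e^{mf(1)-w}\rfloor$. A null observation is a vector of $M$ independent Bernoulli$(a)$ bits. A non-null is the same, except that bit $\Theta$ equals one. Here $\Theta$ is uniform on $[M]$.

*Unmasked data.* Column $\Theta$ of the data matrix has weight (number of ones) $mp+O_P(\sqrt m)$. By Chernoff's bound, the conditional probability that another column is as heavy is at most $Me^{-mf(1)+O_P(\sqrt m)}\to0$. Select the rows with a one in the heaviest column. This finds all non-nulls, and its FDP tends to $(1-\gamma)a/p\le(1-\gamma)q/4$.

*Masked data.* For the knockout filter, condition on $|K|$. In both procedures the algorithm sees $n\asymp m$ rows in random order. Of these, $m'\le m$ are genuine, with $m'\asymp m$, and $k'\asymp k$ are synthetic. Also $r\sim k'/n$. Since $f(0)=0$ and $f''\ge4(p-a)^2$,

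$$nf(m'/n)\le mf(1)-2(p-a)^2m'k'/n.$$

Let $W$ be the weight of column $\Theta$, and $\mathcal T$ the set of columns of weight $W$. By the standard entropy lower bound for binomial probabilities, each other column belongs to $\mathcal T$ with conditional probability at least

$$(n+1)^{-1}\exp\{-nf(m'/n)-O_P(\sqrt m)\}.$$

Since $w\ll k$, it follows that $|\mathcal T|\to\infty$ in probability.

Given $W$ and the matrix, $\Theta$ is uniform on $\mathcal T$. Given $(W,\mathcal T)$, the columns $c_i$, $i\in\mathcal T$, are independent uniform vectors of weight $W$. Put

$$\tilde c_i=c_i-(W/n)\mathbf1,\qquad Q=|\mathcal T|^{-1}\sum_{i\in\mathcal T}\tilde c_i\tilde c_i^\top.$$

Then $\mathbb E[\|Q\|_F^2\mid W,\mathcal T]\le n^2/|\mathcal T|+n$. For any set $A$ chosen from the matrix,

$$\mathbb E\langle\tilde c_\Theta,\mathbf1_A\rangle^2=\mathbb E\,\mathbf1_A^\top Q\mathbf1_A\le n\,\mathbb E\|Q\|_F=o(n^2).$$

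So $A$ contains a fraction $|A|/n+o_P(1)$ of the ones of $c_\Theta$, and likewise of its zeros. Given the matrix and $\Theta$, the synthetic rows are uniformly placed within each of these two classes. Therefore $|A\cap C|/k'=|A|/n+o_P(1)$.

By monotonicity in $t$, this holds uniformly over the sets $A_t$. The two sides of (1) are then $(1-r)t+o_P(n)$ and $q(1-r)t+o_P(n)$. Hence $\hat t=o_P(n)$. ∎

## 4. Correlated designs

In Setting II, let $P_K$ be the law of $D^K$, and put

$$L_j=\frac{dP_{\{j\}}}{dP_\emptyset},\qquad V^+(A)=\sum_{j\in A}L_j(D).$$

Each null has $L_j=1$. For any selection rule $A$,

$$\mathbb E\,V^+(A(D))=\sum_j\mathbb P\bigl(j\in A(D^{\{j\}})\bigr).$$

If $A$ thresholds exact CRT p-values at $u$, the right side is $mu$, the Benjamini–Hochberg estimate of the number of false discoveries. Thus $V^+$ extends that estimate to arbitrary selection rules.

In an unmasked run, let $t^\circ$ be the largest $t$ with $V^+(A_t)\le(1-\delta)qt$. Let $T^\circ$ count the non-nulls in $A_{t^\circ}$. The next theorem needs no prior.

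**Theorem 5.** *Let $y=x^\top\beta+N(0,1)$ with $\beta$ deterministic. Suppose that $\|\Omega\|$, $\sqrt n\|\beta\|_\infty$ and $m/n$ are bounded, and that $1/m\ll\rho\ll1/\sqrt m$. Fix $\delta,\eta\in(0,1)$. Uniformly over algorithms and $x\ge\eta m$,*

$$\mathbb P(T\ge x-\rho m)\ge\mathbb P(T^\circ\ge x)-o(1).$$

*Proof.* Define a surrogate law $\mathbb Q'$ as follows. Draw $D\sim P_\emptyset$, and then put each $j$ in $K$ independently with probability $\rho L_j/(1-\rho+\rho L_j)$.

Under $\mathbb Q'$, once $\rho\le\delta/2$, the conditional mean of $|A_{t^\circ}\cap K|$ is at most $(1-\delta/2)q\rho t^\circ$. By (4), on $\{T^\circ\ge x\}$ we have $1+|A_{t^\circ}\cap K|\le q\rho t^\circ$ except with probability $o(1)$. This gives the conclusion under $\mathbb Q'$. It remains to show that the law of $(K,D^K)$ is within $o(1)$ of $\mathbb Q'$ in total variation.

Let $k=2\rho m$, so $k^2/n\to0$. Let $\mathcal G$ be the event that $K$ is admissible and $|K|\le k$. We have $\rho m\to\infty$ and

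$$\mathbb E\|\Omega_{KK}-I\|_F^2\le\rho^2m\|\Omega\|\to0,$$

so $\mathbb P(\mathcal G)\to1$. Let $\mathbb Q$ be the law of $(K,D^K)$ given $\mathcal G$. Using $\log(1+u)\le u$,

$$\mathrm{KL}(\mathbb Q\|\mathbb Q')\le-\log\mathbb P(\mathcal G)+\mathbb E[a(K)+b(K)\mid\mathcal G],$$

where

$$a(K)=\mathrm{KL}(P_K\|P_\emptyset)-\sum_{j\in K}\mathbb E_{P_K}\log L_j,\qquad b(K)=\rho\sum_j(\mathbb E_{P_K}L_j-1).$$

Put $M_{jl}=n\beta_j\Omega_{jl}\beta_l$ and $w=M\mathbf1_K$. The matrix $M$ has bounded operator norm.

*The term $a(K)$.* By (2), $P_K$ is the linear model with the same design law, coefficients $\beta-\Omega\beta_K$, and noise variance

$$\sigma_K^2=1+2\|\beta_K\|^2-\beta_K^\top\Omega\beta_K=1+O(|K|/n).$$

Therefore

$$\mathrm{KL}(P_K\|P_J)=\frac n2\Bigl(\frac{\sigma_K^2}{\sigma_J^2}-1-\log\frac{\sigma_K^2}{\sigma_J^2}\Bigr)+\frac{(\mathbf1_K-\mathbf1_J)^\top M(\mathbf1_K-\mathbf1_J)}{2\sigma_J^2}.$$

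Subtracting the case $J=\{j\}$ from the case $J=\emptyset$ gives $\mathbb E_{P_K}\log L_j=w_j-M_{jj}/2+O(k/n)$ on $\mathcal G$. Hence

$$a(K)=-\tfrac12\sum_{j,l\in K,\ j\ne l}M_{jl}+O(k^2/n).$$

Unconditionally, this sum has mean $O(\rho^2m)$ and variance $O(\rho^2\|M\|_F^2+\rho^3m)=O(\rho^2m)$. So it tends to zero in $L^1$.

*The term $b(K)$.* Let $\Gamma_K$ be the covariance of a row under $P_K$, and let $E_K=\Gamma_\emptyset^{-1/2}\Gamma_K\Gamma_\emptyset^{-1/2}-I$. Only $\operatorname{Cov}(x,y)$ changes, by $-\beta_K$, and

$$\Gamma_\emptyset^{-1}=\begin{pmatrix}\Omega+\beta\beta^\top&-\beta\\-\beta^\top&1\end{pmatrix}.$$

It follows that $\operatorname{tr}(E_KE_J)=2\beta_K^\top\Omega\beta_J+4\|\beta_K\|^2\|\beta_J\|^2$. In particular $\|E_K\|_F^2=O(|K|/n)$. On $\mathcal G$, Gaussian integration gives

$$\mathbb E_{P_K}L_j=\det(I-E_KE_{\{j\}})^{-n/2}=e^{w_j+O(k/n)}.$$

With $v_j=e^{w_j}-1-w_j\ge0$, we obtain

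$$b(K)\le2\rho\Bigl|\sum_jw_j\Bigr|+2\rho\sum_jv_j+O(\rho^2m).$$

Unconditionally, $\mathbb E|\sum_jw_j|\le\rho\|M\mathbf1\|_1=O(\rho m)$. Also

$$\log\mathbb Ee^{w_j}\le\rho\sum_l(e^{M_{jl}}-1)\le\rho(M\mathbf1)_j+O(\rho),$$

and $\rho(M\mathbf1)_j=O(\rho\sqrt m)=o(1)$. Thus $\sum_j\mathbb Ev_j=O(\rho m+\rho^2\|M\mathbf1\|^2)=O(\rho m)$.

So $\mathbb E[b(K)\mid\mathcal G]\le O(\rho^2m)\to0$. Pinsker's inequality completes the proof. ∎

## 5. The square-root law

Notation in this section is local. The models of [5] have

$$X_j=hz_jv+\xi_j\in\mathbb R^d,\qquad\|v\|=1,\quad\xi_j\sim N(0,I_d),$$

with independent non-null indicators $b_j\sim\mathrm{Ber}(\gamma)$. Here $h>0$ and $\gamma\in(0,1)$ are fixed, and $d/m\to c\in(0,\infty)$. BONuS learns a unit vector $\hat v$ from the pool of $n=m+k$ points.

- **Mean model.** Here $z_j=b_j$, $\hat v$ is the normalized pooled mean, and the score is $\hat v^\top X_j$. Put $p(y)=\bar\Phi(y)$, the standard normal upper tail, and
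$$\mu(u)=\frac{\gamma h^2}{\sqrt{\gamma^2h^2+c(1+u)}}.$$
- **PCA model.** Here $z_j=b_jZ_j$ with $Z_j\sim N(0,1)$, $\hat v$ is the top eigenvector of the pooled $X^\top X$, and the score is $|\hat v^\top X_j|$. Assume $\gamma^2h^4>c$. Put $p(y)=2\bar\Phi(|y|)$ and
$$\mu(u)=h\left(\frac{(1-c(1+u)/(\gamma^2h^4))_+}{1+c/(\gamma h^2)}\right)^{1/2}.$$

Let $\Pi_m(k)$ be the expected proportion of non-nulls that BONuS finds, and let $k_{\rm opt}$ maximize it.

For $g\sim N(0,1)$, let $G=G_\mu$ be the distribution function of $p(g+\mu z_j)$ given $b_j=1$. Put $F(t)=(1-\gamma)t+\gamma G(t)$. For $\mu>0$, $G$ is smooth on $(0,1)$ and strictly concave, with $G'(0+)=\infty$. So $R(t)=t/F(t)$ is an increasing bijection of $[0,1]$. Define

$$\Psi(x;\mu)=G(R^{-1}(x)),$$

the limiting power of the Benjamini–Hochberg procedure at level $x$.

Its analogue with $k$ calibration points is defined from uniform order statistics $U_{(1)}<\dots<U_{(k)}$:

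$$J=\max\{j:j\le(k+1)xF(U_{(j)})\},\qquad\tau(x)=U_{(J)},\qquad\Psi_k(x;\mu)=\mathbb E\,G(\tau(x)). \tag{5}$$

Set $J=\tau=0$ if no $j$ qualifies.

When arguments are omitted, $x=q$ and $\mu=\mu(0)$. Primes on $\Psi$ denote derivatives in $x$. Put $t_*=R^{-1}(q)$ and $s=qF'(t_*)\in(0,1)$, and let $\theta>0$ solve $1-e^{-\theta}=s\theta$. Define

$$\omega=\frac1{2(1-s)}-\frac1\theta,\qquad
\kappa_1=\frac q{t_*}\Bigl(\omega\Psi'-\frac{q(1-t_*)}2\Psi''\Bigr),\qquad
\kappa_2=-\mu'(0)\,\partial_\mu\Psi.$$

Differentiating $t_*=qF(t_*)$ in $\mu$ shows that $\partial_\mu\Psi>0$. Hence $\kappa_2>0$.

**Theorem 6.** *The following hold in both models.*

*(a) If $k\to\infty$ and $k/m\to0$, then*

$$\Pi_m(k)=\Psi^{(m)}-\frac{\kappa_1}k-\kappa_2\frac km+o\Bigl(\frac1k+\frac km\Bigr),$$

*where $\Psi^{(m)}$ is $\Psi$ with $d/m$ in place of $c$.*

*(b) If $\Psi_k>\Psi$ for some $k$, in particular if $\kappa_1<0$, then $k_{\rm opt}=O(1)$.*

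*(c) If $\kappa_1>0$ and $\Psi_k<\Psi$ for all $k$, then $k_{\rm opt}\sim\sqrt{\kappa_1m/\kappa_2}$.*

*(d) Case (b) holds whenever $\mu(0)$ is small enough. Case (c) holds for all large $h$ in the mean model. In the PCA model it holds for all large $h$ provided $q<q_0(\gamma)$, for some $q_0(\gamma)>0$.*

An expansion of the form (a) is proved in [5] for a deterministic proxy, whose coefficient of $-1/k$ is always positive. The true coefficient $\kappa_1$ includes overshoot and curvature effects that the proxy omits.

### 5.1 The cost of calibration

**Lemma 7.** *We always have $\mathbb ER(\tau(x))\le x$. As $k\to\infty$ and $(x,\mu)\to(q,\mu(0))$,*

$$\Psi_k(x;\mu)=\Psi(x;\mu)-\kappa_1/k+o(1/k).$$

*Proof.* We use a reverse martingale in the spirit of [15]. Let $M_j=(k+1)U_{(j)}/j$ and $M_{k+1}=1$. The ratios $U_{(j)}/U_{(j+1)}$ are independent Beta$(j,1)$ variables. So $M_j$ is a reverse martingale, with conditional variance $M_{j+1}^2/(j(j+2))$. Since $J\vee1$ is a reverse stopping time, $\mathbb EM_{J\vee1}=1$.

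For $J\ge1$, define the overshoot $Y=(k+1)xF(\tau)-J$. Maximality of $J$ gives $0\le Y<1$, and

$$R(\tau)=xM_J\,\frac J{J+Y}. \tag{6}$$

This proves the first claim.

By the Dvoretzky–Kiefer–Wolfowitz inequality, except with probability $2e^{-2k^{0.1}}$,

$$\max_j|U_{(j)}-j/k|\le k^{-0.45}. \tag{7}$$

The exceptional event is negligible below because $M_j\le k+1$. The concave function $xF(t)-t$ crosses zero with negative slope at $R^{-1}(x)$. So on (7), both $\tau$ and $J/k$ equal $R^{-1}(x)+O(k^{-0.45})$. Optional stopping then gives

$$\mathbb E(M_{J\vee1}-1)^2=\mathbb E\sum_{j=J\vee1}^k\frac{M_{j+1}^2}{j(j+2)}=\frac{1-t_*}{kt_*}+o(1/k). \tag{8}$$

Next we show that $\mathbb EY\to\omega$. Put $V_i=(k+1)xF(U_{(i)})$, and take any sequence $j$ with $j/k\to t_*$. For $y\in(0,1)$, the event $\{J=j,\,Y=y\}$ says that $V_j=j+y$ and $V_{j+i}<j+i$ for all $i\ge1$.

As $y$ varies, $U_{(j)}$ ranges over an interval of length $O(1/k)$, on which its log density has derivative $o(k)$. So the density of $V_j$ is constant on $[j,j+1]$ up to a factor $1+o(1)$.

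Given $V_j=j+y$, the later $V_i$ are the order statistics of $k-j$ i.i.d. points. Their total intensity is $1/s+o(1)$ within a bounded distance of $j$. By concavity of $F$, it increases up to the end of its support. Since $1/s>1$, Chernoff's bound makes $\mathbb P(V_{j+i}\ge j+i\mid V_j=j+y)$ exponentially small in $i$, uniformly in large $k$.

We may therefore pass to a Poisson process $N$ of rate $1/s$. The conditional probability that $V_{j+i}<j+i$ for all $i$ converges to the probability that $1-y+N(t)-t$ never hits zero. As $e^{-\theta(N(t)-t)}$ is a martingale, that probability is $1-e^{-\theta(1-y)}$.

Thus the law of $Y$ given $J=j$ converges to the density

$$\frac{1-e^{-\theta(1-y)}}{1-s},\qquad 0<y<1.$$

Its mean is $\omega$, so in particular $\omega>0$.

Now (6) and (8) give

$$\mathbb E[R(\tau)-x]=-\frac{q\omega}{kt_*}+o(1/k),\qquad\mathbb E(R(\tau)-x)^2=\frac{q^2(1-t_*)}{kt_*}+o(1/k).$$

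Expand $G(\tau)=\Psi(R(\tau);\mu)$ to second order about $x$. On (7), the remainder is $O(k^{-1.35})$. ∎

### 5.2 The cost of learning

We write "w.o.p." for probability $1-O(m^{-a})$ for every $a$. In the regime of Theorem 6(a), put

$$e_m=k^{-0.2}m^{-0.45}+k^{1/2}m^{-0.95}.$$

Then $m^{-0.9}\le e_m\le2m^{-0.45}$. Also $e_m=o(1/k+k/m)$, because $1/k+k/m$ exceeds the weighted geometric means $k^{-0.2}m^{-0.4}$ and $k^{1/2}m^{-3/4}$.

Lemma 8 introduces a Gaussian vector $g$ indexed by the pool. Call a variable *centred* if it does not depend on the synthetic coordinates of $g$, has mean zero and bounded variance, and is $O(m^{-0.45})$ w.o.p. Call $Y$ *regular at* a deterministic value $y_m$ if

$$Y=y_m+L+O(e_m)\quad\text{w.o.p., with }L\text{ centred}.$$

By Taylor's theorem, smooth functions of finitely many regular variables are regular.

**Lemma 8.** *Set $z_j=0$ on synthetic points. On a suitable probability space, the pool is ranked by the p-values $p(g_j+\hat\mu z_j)$, where $g\sim N(0,I_n)$ is independent of $(b,z)$ and the random variable $\hat\mu$ satisfies:*

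1. *If $k/m\to u\in[0,\infty]$, then $\hat\mu\to\mu(u)$ in probability, with $\mu(\infty)=0$.*
2. *In the regime of Theorem 6(a), $\hat\mu$ is regular at $\mu_m$, the value of $\mu(k/m)$ with $d/m$ in place of $c$.*

*Proof. Mean model.* The centred noise is independent of $b$ and the pooled mean. So, up to a common shift, the scores are $g_j+\hat\mu b_j$, with $g$ independent of $(b,\hat\mu)$ and

$$\hat\mu=hv^\top\hat v=\frac{hY}{\sqrt{Y^2+n\chi^2_{d-1}}},\qquad Y=h\sum_jb_j+N(0,n).$$

Both claims follow from concentration of $Y$ and $\chi^2_{d-1}$.

*PCA model: representation.* Let $\bar z=z/\|z\|$ and $x_0=X^\top\bar z$. Then $X^\top X=x_0x_0^\top+W^\top W$, where $W$ is an independent $(n-1)\times d$ standard Gaussian matrix. Let $\Lambda$ be the top eigenvalue, and choose the sign of $\hat v$ so that $\alpha=x_0^\top\hat v\ge0$.

As in [5], we use invariance under rotations fixing $\bar z$. Given $(z,x_0,X^\top X)$, the part of $X\hat v$ orthogonal to $\bar z$ is uniform on a sphere of radius $\sqrt{\Lambda-\alpha^2}$. Represent its direction by that of $g_\perp=g-(\bar z^\top g)\bar z$, with $g$ independent of $(z,x_0,X^\top X)$. Then $X\hat v$ is proportional to $g+\hat\mu z$, where

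$$\hat\mu=\frac1{\|z\|}\Bigl(\frac{\alpha\|g_\perp\|}{\sqrt{\Lambda-\alpha^2}}-\bar z^\top g\Bigr). \tag{9}$$

Apply Householder reduction starting from $x_0/\|x_0\|$, as in [3, 6]. It turns $X^\top X$ into a tridiagonal matrix with diagonal entries $a_i^2+\tilde a_{i-1}^2$ and off-diagonal entries $a_i\tilde a_i$. Here $a_i\sim\chi_{n-i}$, $\tilde a_i\sim\chi_{d-i}$ and $\tilde a_0=\|x_0\|$ are independent.

Subtract $(n+d)I$ and divide by $\sqrt{nd}$ to obtain a matrix $H$. If $\psi$ is its top unit eigenvector, then $\alpha=\|x_0\||\psi_1|$. Interlacing and the Gaussian bound $\|W\|\le\sqrt n+\sqrt d+m^{0.1}$ show that the second eigenvalue of $H$ is at most $2+o(1)$ w.o.p.

Let $\vartheta=\gamma h^2m/\sqrt{nd}$. Let $H_\vartheta$ be the tridiagonal operator on $\ell^2(\mathbb N)$ with off-diagonal entries $1$ and diagonal $(\vartheta,0,0,\dots)$. Its spectral measure at the first coordinate has a density on $[-2,2]$. If $\vartheta>1$, it also has an atom of mass $1-\vartheta^{-2}$ at $\vartheta+\vartheta^{-1}$, with eigenvector proportional to $(\vartheta^{-i})_i$.

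*Claim 1.* Each fixed entry of $H-H_\vartheta$ tends to zero in probability. So the spectral measures converge, by the method of moments. With the bound on the second eigenvalue, this gives $\psi_1^2=(1-\vartheta^{-2})_++o_P(1)$.

If $\lim\vartheta\le1$, then $\alpha^2=o_P(m)$ and $\Lambda\ge a_1^2\sim n$, so $\hat\mu\to0$. Otherwise

$$\alpha^2\sim(d+\gamma h^2m)(1-\vartheta^{-2}),\qquad\Lambda-\alpha^2\sim(\sqrt n+\sqrt d/\vartheta)^2.$$

Substituting these values, with $\|z\|^2\sim\gamma m$ and $\|g_\perp\|^2\sim n$, into (9) gives exactly $\mu_m$.

*Claim 2.* Now $\vartheta$ is bounded away from $1$ from above. Let $l=\lceil m^{0.1}\rceil$. In the first $3l$ rows, the entries of $H-H_\vartheta$ have means $O(l/m)$ and variances $O(1/m)$, and are $O(m^{-0.45})$ w.o.p. Let $\Delta$ be the top-left $l\times l$ block of this difference. Since $\Delta$ is tridiagonal, $\|\Delta\|=O(m^{-0.45})$ w.o.p. and $\|\mathbb E\Delta\|=O(m^{-0.9})$.

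Let $(\lambda',\psi')$ be the top eigenpair of $H_\vartheta+\Delta$. By perturbation of a simple isolated eigenvalue, it equals the top eigenpair of $H_\vartheta$, plus a bounded linear function of $\Delta$, plus $O(\|\Delta\|^2)$. So $\lambda'$ and $\psi'_1$ are regular.

The part of $\psi'$ on indices at least $l-1$ has norm $O(m^{-0.45})$. Beyond $l$, it solves the constant-coefficient recursion with $\lambda'>2$, so it decays geometrically. Its truncation $\psi''$ at index $2l$ therefore satisfies

$$\|(H-\lambda')\psi''\|=O(m^{-0.9}).$$

By the bound on the second eigenvalue, the top eigenpair of $H$ is within $O(m^{-0.9})$ of $(\lambda',\psi')$. Hence $\Lambda/m$ and $|\psi_1|$ are regular.

The variables $\|x_0\|^2/m$, $\|z\|^2/m$, $\bar z^\top g/\sqrt m$ and $\|g\|^2/n$ are also regular. For the last one, the synthetic coordinates contribute a fluctuation $O(k^{1/2}m^{-0.95})$ w.o.p. Formula (9) now proves the claim. ∎

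### 5.3 Proof of Theorem 6

By Lemma 8, the synthetic p-values $U_1,\dots,U_k$ are i.i.d. uniform. Let $\hat F$ and $\hat G$ be the empirical distribution functions of the genuine p-values and of the non-null p-values. BONuS finds a proportion $\hat G(\hat\tau)$ of the non-nulls, where $\hat\tau$ is given by (5) with $q\hat F$ in place of $xF$.

**(a)** Evaluate $F$, $G$ and $R$ at $\mu_m$. Put $t_m=R^{-1}(q)$ and $I=\{t:|t-t_m|\le k^{-0.4}\}$.

The events $\{p(g_j+\mu z_j)\le t\}$, their intersections with $\{b_j=1\}$, and their differences form a Vapnik–Chervonenkis class. The relative deviation inequality [18, Theorem 5.1] shows that, w.o.p., every event $E$ in this class has empirical frequency within

$$O\bigl(\mathbb P(E)^{1/2}m^{-0.45}+m^{-0.9}\bigr)$$

of its probability. In particular $\sup|\hat F-F|=O(m^{-0.45})$.

For $t\in I$ and $|\mu-\mu_m|\le k^{-0.4}$, the event at $(t,\mu)$ differs from the one at $(t_m,\mu_m)$ on a set of probability $O(k^{-0.4})$. So their empirical fluctuations differ by $O(e_m)$. Combine this with the regularity of $\hat\mu$. W.o.p. and uniformly on $I$,

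$$\hat F(t)=(1+\xi+O(e_m))F(t),\qquad\hat G(t)=G(t)+\zeta+O(e_m).$$

Here $\xi$ and $\zeta$ are centred, and thus independent of the $U_i$.

Let $x_\pm=q(1+\xi\pm C_0e_m)$ for a large constant $C_0$. On the events above and (7), the crossing argument of Lemma 7 places $\hat\tau$ and $\tau(x_\pm)$ in $I$. Monotonicity of (5) then gives

$$\tau(x_-)\le\hat\tau\le\tau(x_+).$$

Condition on $\xi$ and apply Lemma 7 to both bounds. The terms linear in $\xi$ and $\zeta$ have mean zero, and $\xi^2=O(m^{-0.9})$ w.o.p. The exceptional events contribute $o(1/k)$, by Cauchy–Schwarz. Therefore

$$\Pi_m(k)=\Psi(q;\mu_m)-\kappa_1/k+o(1/k)+O(e_m).$$

Finally, $\Psi(q;\mu_m)=\Psi^{(m)}-\kappa_2k/m+o(k/m)$.

**(b), (c)** Suppose $k/m\to u\in[0,\infty]$. By Lemma 8, $\hat F$ and $\hat G$ converge uniformly in probability to $F$ and $G$ at $\mu(u)$.

- If $k$ is fixed, then $\Pi_m(k)\to\Psi_k$, since equality in (5) has probability zero.
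- If $u>0$, then $\Pi_m(k)\to\Psi(q;\mu(u))<\Psi$. The limit is zero when $\mu(u)=0$.

Together with (a), this shows that $\limsup\Pi_m(k)\le\Psi$ along every sequence $k\to\infty$. That proves (b). If $\kappa_1<0$, Lemma 7 gives $\Psi_k>\Psi$ for large $k$.

In case (c), the same limits force $k_{\rm opt}\to\infty$ and $k_{\rm opt}/m\to0$. Comparing in (a) with the integer nearest to $\sqrt{\kappa_1m/\kappa_2}$ gives

$$\frac{\kappa_1}{k_{\rm opt}}+\kappa_2\frac{k_{\rm opt}}m\le(2+o(1))\sqrt{\frac{\kappa_1\kappa_2}m}.$$

This forces $k_{\rm opt}\sim\sqrt{\kappa_1m/\kappa_2}$.

**(d)** *Weak signals.* Fix $k$ with $a=1/((k+1)q)<1$. We have $G(t)\ge F(t)\ge t$, so $U_{(1)}\ge a$ implies $G(\tau)\ge a$. Thus $\Psi_k\ge a(1-a)^k$ for every $\mu>0$. But $\Psi\to0$ as $\mu\to0$, so case (b) holds for small $\mu(0)$.

*Strong signals.* It suffices to prove the tangent inequality

$$\Psi(x)<\Psi(q)+\Psi'(q)(x-q)\qquad(x\in[0,1],\ x\ne q). \tag{10}$$

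Indeed, (10) gives $\Psi''(q)\le0$ and hence $\kappa_1>0$. With $\mathbb ER(\tau)\le q$, it also gives $\Psi_k<\Psi$ for every $k$.

Parametrize $t=p(y)$, with $y\ge0$ in the PCA model. At $x=R(t)$,

$$\Psi'(x)=\frac{G'F^2}{\gamma(G-tG')}.$$

The function $G-tG'$ decreases in $y$, and $|dF/dy|\le1$. So wherever $G\ge1/2$,

$$\frac d{dy}\log\Psi'\ \ge\ \frac d{dy}\log G'-\frac4\gamma. \tag{11}$$

Since $x$ decreases in $y$, $\Psi$ is strictly concave wherever the right side of (11) is positive.

Let $h\to\infty$, so that $\mu\to\infty$. Eventually $t_*\in[q\gamma/2,q]$, and so $\Psi(q)\to1$ and $\Psi'(q)\to0$. Hence (10) holds wherever $G<1/2$.

In the mean model, $\frac d{dy}\log G'=\mu$. Then (11) proves (10) on the remaining range.

In the PCA model, $\frac d{dy}\log G'=y\mu^2/(1+\mu^2)$. So $\Psi$ is strictly concave where $G\ge1/2$ and $y>y_0:=8/\gamma$. Uniformly for bounded $y$,

$$\mu\Psi'\to e^{y^2/2}\,(\gamma+(1-\gamma)t)^2/\gamma.$$

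Take $q$ so small that $y_q=\bar\Phi^{-1}(q/2)$ satisfies $\gamma^2e^{y_q^2/2}>e^{y_0^2/2}$. The value of $y$ at $t_*$ is at least $y_q>y_0$. For large $\mu$, the slope $\Psi'$ on $\{y\le y_0\}$ is then strictly less than $\Psi'(q)$.

So on $\{G\ge1/2\}$ we have $\Psi'(x)>\Psi'(q)$ for $x<q$, and $\Psi'(x)<\Psi'(q)$ for $x>q$. Integrating gives (10). ∎
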